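# Proof of the Gauge-Symmetry Violation Phase Transition in a U(1) Quantum Link Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum simulators obey Gauss's law only approximately, and an energy penalty is the standard remedy. For the spin-1/2 quantum link chain, numerics indicate that a penalty $V$ withstands coherent errors $\lambda$ up to a sharp quantum phase transition. Here, we prove that this transition exists and identify its order parameter, the expectation value of a gauge transformation on a long interval. Below an explicit error threshold, the integrated Gauss law holds with high probability at all distances and for every fermion mass, including at Coleman's transition. For heavy fermions, the order parameter approaches $(1-4\lambda^2/V^2)^{1/4}$ below $\lambda=V/2$ and is exactly zero above a window that shrinks to this point. Beyond the transition, no symmetric quasi-local dressing restores Gauss's law. For negative mass, in contrast, such a dressing exists at arbitrarily large $\lambda/V$.

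---

Gauss's law is a postulate of electrodynamics, but in a quantum simulator it has to be engineered, and it holds only as well as the hardware allows [1,2]. The usual defense is to make violations energetically expensive. It is not obvious that this suffices at long distances, since a large system always contains a finite density of violations.

The standard test case is the quantum link model (QLM) version of the Schwinger model [3,4]. Van Damme, Halimeh, and Hauke [5] added to it coherent errors and a penalty. Their tensor-network data show a protected region that contains Coleman's transition and ends at a sharp gauge-violating transition. From the theory of prethermalization [6], they also obtained a dressed symmetry that is conserved up to an exponentially small error when $V$ dominates all other couplings. As they note, such a bound does not determine the ground-state phase.

Later protection theorems concern dynamics over long but finite times [7,8]. For ground states, an exact dressed Gauss law follows from a spectral gap [9], and an extension beyond gapped systems was conjectured in Ref. [10]. Emergent one-form symmetries have since been characterized through error correction [11] and established in classical $\mathbb Z_2$ gauge theory and in expander codes [12,13]. To our knowledge, none of these results controls the protected QLM across its critical line, proves the transition of Ref. [5], or shows that gauge symmetry is lost beyond it.

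Here, we prove all three statements in the thermodynamic limit. The first holds with explicit constants, at parameters that were simulated in Ref. [5]. We also find that the loss of gauge symmetry is not a matter of error strength alone: it is enforced by a selection rule that depends on the sign of the mass. All proofs are given in the Appendix.

***Model.—*** We consider a ring of $L$ sites, with $L$ a power of two. Site $j$ carries matter with occupation $n_j=(1+\sigma^z_j)/2$. Link $j$ joins sites $j$ and $j+1$ and carries a spin $s_j=\tau_j/2$. Up to a constant, the Hamiltonian of Ref. [5] is

$$
H=\sum_j\Big[-J(\sigma^-_js^+_j\sigma^-_{j+1}+\text{H.c.})+\mu n_j+\lambda_1(\sigma^-_j\sigma^-_{j+1}+\text{H.c.})+\lambda_2\tau^x_j+VG_j^2\Big],\tag{1}
$$

with Gauss's-law generators

$$
G_j=(-1)^jg_j,\qquad g_j=n_j+s^z_{j-1}+s^z_j .
$$

We take $J,V>0$ and $\lambda_{1,2}\ge0$, and write $\lambda$ when $\lambda_1=\lambda_2$. Expectation values refer to the Gibbs state in the limit $\beta\to\infty$, followed by $L\to\infty$ along any convergent subsequence. No gauge sector is selected by hand.

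The integrated violation $Q_\ell=\sum_{j=1}^\ell G_j$ compares the electric field at the two ends of an interval with the charge inside. It generates the gauge transformation

$$
e^{i\pi Q_\ell}=(-1)^\ell\,\tau^z_0\,\Pi_\ell\,\tau^z_\ell,\qquad \Pi_\ell=\prod_{j=1}^\ell(-1)^{n_j}.\tag{2}
$$

With $O(\ell)=\langle e^{i\pi Q_\ell}\rangle$, we define

$$
\mathcal S=\lim_{R\to\infty}\frac1R\sum_{\ell=1}^RO(\ell),\qquad 
M=\lim_{R\to\infty}\frac1R\sum_{\ell=1}^R(-1)^\ell\langle\tau^z_0\tau^z_\ell\rangle .\tag{3}
$$

Both limits exist because the summands are positive-definite functions of $\ell$. The quantity $M$ measures Coleman's order. The quantity $\mathcal S$ equals one in every physical state and is our order parameter for gauge symmetry. Both can be read off from snapshots in the computational basis.

***Gauss's law at all distances.—*** Independent local violations would make $O(\ell)$ decay exponentially. Our first result shows that the violations are bound in neutral groups. Let

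$$
\Lambda=\sqrt{\lambda_1^2+\lambda_2^2},\qquad 
\Delta=V-\frac{\sqrt2-1}{2}J-\frac{\Lambda^2}{3V},\qquad 
p(x)=\frac{x^2}{8(1-x^2)} .\tag{4}
$$

**Theorem 1.** *(a) Suppose $4\Lambda<\Delta$ and set $x=4\Lambda/\Delta$. For every real $\mu$ and every $\ell$,*

$$
\operatorname{Prob}(Q_\ell\ne0)\le p(x),\qquad\text{and hence}\qquad \mathcal S\ge1-2p(x).
$$

*(b) Suppose $\mu-V>4(J+\lambda_1)$ and set $y=4(J+\lambda_1)/(\mu-V)$. Then $|\mathcal S-M|\le2p(y)$.*

No spectral gap is assumed, and $V$ need not be large compared with $J$ or $|\mu|$. Reference [5] uses $V=2J$ and shows cuts at $\lambda=J/4$. Along this entire line, Theorem 1 gives $\mathcal S\ge0.56$. The bound stays positive up to $\lambda=0.27J$, about a third of the transition point found numerically at $\mu=1.2J$.

***Gauge-symmetry-violating phase transition.—*** At $\mu=\infty$ the matter is frozen, and the links form an Ising chain that is critical at $\lambda=V/2$ [5]. We show that a true transition survives with dynamical matter, and that this value locates it asymptotically. Below, "gapped" means that the ground state is unique, with a gap bounded away from zero for all large $L$.

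**Theorem 2.** *Fix $J$, $V$, and $0<\eta<1$. There are $\mu_0,\lambda_*>0$ with the following properties.*

*(a) If $\lambda\le(1-\eta)V/2$ and $\mu\ge\mu_0$, then $\mathcal S$ and $M$ are positive and lie within $\eta$ of $(1-4\lambda^2/V^2)^{1/4}$.*

*(b) If $\lambda\ge(1+\eta)V/2$ and $\mu\ge\mu_0+\eta\lambda$, then $H$ is gapped and $\mathcal S=M=0$.*

*(c) If $\lambda\le\lambda_*$ and $\mu\le-\mu_0$, then $H$ is gapped and $M=0$.*

At any fixed large mass, $\mathcal S$ thus passes from a positive value to being identically zero on an interval of $\lambda$. It must be nonanalytic within the window $|\lambda-V/2|\le\eta V/2$, which excludes a crossover.

Parts (a) and (c) show that Coleman's transition persists at small $\lambda$. Wherever Theorem 1 gives $\mathcal S>0$, this transition takes place with the long-distance Gauss law intact.

***Obstruction to a renormalized gauge symmetry.—*** One might hope that beyond the transition the generators merely need a better dressing. To settle this, we call a family of unitaries $U$, one for each $L$, a *symmetric dressing* if it is generated in unit time by $K(u)=\sum_Xk_X(u)$, where $X$ runs over intervals and:

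1. the terms $k_X$ are translation invariant;
2. each $k_X$ commutes with the matter parity $\prod_j(-1)^{n_j}$;
3. $\|k_X(u)\|\le C_q|X|^{-q}$ for every $q$, uniformly in $u$ and $L$.

Products and inverses of symmetric dressings are again symmetric dressings. The class contains local Schrieffer–Wolff rotations and the prethermal rotation used in Ref. [5]. The dressed generators are $\tilde G_j=UG_jU^\dagger$.

**Theorem 3.** *(a) In the region of Theorem 2(b), every symmetric dressing leaves a violation $\langle\tilde G_j^2\rangle\ge c>0$ for all large $L$. The constant $c$ depends only on the couplings and on the $C_q$.*

*(b) For every $\eta>0$ there is a $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and $\mu\le-\eta\lambda$, the Hamiltonian is gapped and some symmetric dressing gives $\tilde G_j|\psi\rangle=0$ for all $j$ and all large $L$. Here $|\psi\rangle$ is the ground state.*

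The proof also shows that $\mathcal S=0$ along every uniformly gapped, smooth path of local, translation-invariant, parity-even Hamiltonians that starts in the region of Theorem 2(b). No such path reaches a point with $\mathcal S>0$. The transition therefore cannot be bypassed, even from the side of Coleman's transition that has no local order.

***Height field.—*** These results have a simple interpretation, which the proofs do not rely on. Regard

$$
Q_\ell=\sum_{j=1}^{\ell}(-1)^jn_j+(-1)^\ell s^z_\ell-s^z_0
$$

as the height of a surface whose steps are the violations. In the protected phase, the surface is pinned to one of its allowed heights. For empty matter and paramagnetic links, it fluctuates about the midpoint between two allowed heights, so $e^{i\pi Q_\ell}$ averages to zero. This is the disordered flat phase of den Nijs and Rommelse [14]. Filling the matter sites shifts the mean height by one half, back to an allowed value, which explains Theorem 3(b).

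The vanishing of $\mathcal S$ is a selection rule of the kind known for string order [15] and for trivial phases distinguished by lattice symmetries [16]. Other links between Gauss's law and symmetry-protected physics appear in Refs. [17,18].

***Conclusion.—*** We have shown that an energy penalty protects the long-distance Gauss law of the QLM for every mass, up to an explicit error strength. For heavy fermions, protection ends at a phase transition at $\lambda=V/2+o(1)$, beyond which no symmetric dressing recovers the gauge theory.

Several questions remain open. Our proofs use the reflection symmetry and sign structure of Eq. (1), so they do not cover arbitrary errors. The constants $\mu_0$, $\lambda_*$, and $\lambda_0$ are not explicit. We also do not determine the universality class, or exclude several transitions inside the shrinking window.

## Appendix A: Histories and the spatial transfer matrix

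Write $m_j=s^z_j+\frac12$, so that $g_j=n_j+m_{j-1}+m_j-1\in\{-1,0,1,2\}$. Let

$$
A_j=\sigma^-_js^+_j\sigma^-_{j+1}+\text{H.c.},\qquad B_j=\sigma^-_j\sigma^-_{j+1}+\text{H.c.}
$$

Conjugation by $\prod_j\tau^z_j\prod_{j\text{ even}}\sigma^z_j$ preserves the spectrum and all diagonal observables. It brings $H$ to the form used in Appendices A–C,

$$
H=D-\sum_jF_j,\qquad D=\sum_j(\mu n_j+Vg_j^2),\qquad F_j=JA_j+\lambda_1B_j+\lambda_2\tau^x_j .
$$

For $\delta=\beta/N$ with $N$ even, define

$$
\Theta=e^{-\delta D/2}\Big(\sum_S\prod_{j\in S}\delta F_j\Big)e^{-\delta D/2}=1-\delta H+O(\delta^2),
$$

where $S$ runs over sets of links no two of which share a site. The matrix $\Theta$ is symmetric with nonnegative entries, and $\operatorname{Tr}\Theta^N\to Z(L,\beta)=\operatorname{Tr}e^{-\beta H}$. We always take $\delta\to0$ first, so $O(\delta)$ terms may depend on $L$ and $\beta$.

Expanding the trace gives a probability measure on *histories*. A history specifies a configuration on each of $N$ time slices and the *moves* made at the steps between slices. A move is one of the six off-diagonal monomials in some $F_j$.

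Let $a$ be the history of one link, including its moves, and let $w_a$ be the product of their amplitudes. For the two links next to a site, set

$$
T(a,a')=\sqrt{w_aw_{a'}}\;\sum_{n(\cdot)}\exp\Big(-\delta\sum_t\big[\mu n(t)+V(n(t)+m(t)+m'(t)-1)^2\big]\Big).
$$

The sum runs over the matter histories compatible with the moves in $a$ and $a'$. It is empty if both links move at the same step. Every move acts identically on its two end sites, so $T$ is real and symmetric, and

$$
\operatorname{Tr}\Theta^N=\operatorname{Tr}T^L.\tag{A1}
$$

An event $\mathcal A_j$ concerning site $j$ and its two links replaces $T$ by a restricted matrix $T_j$. Hölder's inequality for Schatten norms gives $\operatorname{Tr}(T_1\cdots T_L)\le\prod_j\|T_j\|_L$. Since $\|T_j\|_L^L=\operatorname{Tr}(T_jT_j^{\mathsf T})^{L/2}$, we obtain the chessboard estimate [19]

$$
\operatorname{Prob}\Big(\bigcap_j\mathcal A_j\Big)\le\prod_j\operatorname{Prob}(\mathcal A_j^{\rm rep})^{1/L}.\tag{A2}
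$$

Here $\mathcal A_j^{\rm rep}$ is the event $\mathcal A_j$ repeated at every site by reflections in the links.

## Appendix B: World lines and proof of Theorem 1

Let $\rho_j$ stand for either $g_j$ or $n_j$. A move on link $j$ changes $(\rho_j,\rho_{j+1})$ by $(0,0)$ or $\pm(1,1)$ and leaves all other $\rho_i$ unchanged. Let $R_j$ be the part of $F_j$ that raises $\rho_j$, and let $E_0$ be the ground-state energy. Let $P_+$ and $P_-$ project onto the configurations with all $\rho_j>0$ and all $\rho_j<0$, respectively. In the following lemma, $\Lambda$ and $\Delta$ are arbitrary positive numbers.

**Lemma 1.** *Suppose that $\|R_j\|\le\Lambda$ and $P_\pm HP_\pm\ge(E_0+\Delta L)P_\pm$ for all $L$. If $x=4\Lambda/\Delta<1$, then $\operatorname{Prob}\big(\sum_{j=1}^\ell(-1)^j\rho_j\ne0\big)\le p(x)$ for all $\ell$.*

### Decomposition into loops

The charge $(-1)^j\rho_j$ defines a divergence-free integer flow on the space-time torus. Vertical edges (a site and a slice) carry the charge. Horizontal edges (a link and a step) carry the unit currents due to moves.

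Decompose this flow into oriented simple loops that follow its direction on every edge. A loop then consists of $k$ horizontal hops, separated by vertical runs of signed durations $t_1,\dots,t_k$. Along each run, $\rho_j$ has a prescribed nonzero sign. At each hop, a move raises or lowers $\rho_j$ in a prescribed way. We call a loop *present* if the history meets these conditions.

### Weight of one loop

Apply Eq. (A2), with $\mathcal A_j$ the conditions that the loop imposes on column $j$. The weight of $\mathcal A_j^{\rm rep}$ is at most $\operatorname{Tr}\prod_tY_t$, where:

- $Y_t=P_\pm\Theta P_\pm$ at a step inside a run;
- $Y_t=e^{-\delta D/2}\prod_i(\delta R_i)\,e^{-\delta D/2}$, or its transpose, at a step ending a run, with $i$ running over every second link;
- $Y_t=\Theta$ at all other steps.

We now use Hölder's inequality in time, $\operatorname{Tr}\prod_tY_t\le\prod_t\|Y_t\|_N$, and divide by $\operatorname{Tr}\Theta^N=\|\Theta\|_N^N$. The Hilbert space has dimension $4^L$, so

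$$
\|Y_t\|_N/\|\Theta\|_N\le4^{L/N}\,\|Y_t\|/\|\Theta\|.
$$

The ratio of operator norms is at most $e^{-\delta\Delta L+O(\delta^2)}$ inside a run, and at most $(\delta\Lambda)^{L/2}(1+O(\delta))$ at its ends. Each hop ends two runs. Taking $L$th roots and multiplying over columns yields

$$
\operatorname{Prob}(\text{loop present})\le(\delta\Lambda')^k\,e^{-\Delta'\sum_i|t_i|},\tag{B1}
$$

with $\Lambda'=\Lambda+O(\delta)$ and $\Delta'=\Delta-\beta^{-1}\ln4+O(\delta)$.

### Sum over loops

The sum $\sum_{j=1}^\ell(-1)^j\rho_j$ is the flux through a segment joining two faces of the lattice, at links $0$ and $\ell$. If it is nonzero, some present loop either is noncontractible and crosses the segment, or is contractible and encloses one of these two faces.

Summing Eq. (B1) over the direction of one hop and the duration of one run gives a factor of at most $4\Lambda'/\Delta'$. This is less than one for large $\beta$ and small $\delta$. A noncontractible loop has $k\ge L$ or $\sum_i|t_i|\ge\beta$. Rooting it at one of the $\ell$ edges that cross the segment, we see that such loops contribute at most $C\ell(e^{-cL}+e^{-c\beta})$, which vanishes in our limit.

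A contractible loop lifts to the plane, so $k$ is even and $\sum_it_i=0$. There are $\binom{k}{k/2}$ sequences of hop directions, and each shape is counted $k$ times by cyclic relabeling. The number of translates that enclose a given face is the area divided by $\delta$. The area is at most $(k/2)(\sum_i|t_i|/2)$.

The geometric bound above lets us take $\delta\to0$ and $\beta\to\infty$ term by term. Loops with $k$ hops around a given face then contribute at most

$$
\frac14\binom{k}{k/2}\Lambda^k\,\big(-\partial_\Delta f_k\big),\qquad 
f_k=\int_{\sum_it_i=0}e^{-\Delta\sum_i|t_i|}\,dt_1\cdots dt_{k-1}.
$$

Let $c_r=4^{-r}\binom{2r}{r}\le(\pi r)^{-1/2}$. Fourier transformation gives

$$
f_k=\int\frac{d\omega}{2\pi}\Big(\frac{2\Delta}{\Delta^2+\omega^2}\Big)^k=2^{k-1}c_{k-1}\Delta^{1-k}.
$$

The contribution is therefore

$$
\tfrac18(k-1)\,c_{k-1}c_{k/2}\,x^k\le\frac{\sqrt2}{8\pi}x^k\le\frac{x^k}{16}.
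$$

Summing over even $k\ge2$ and over the two faces gives $p(x)$. This proves Lemma 1. ∎

### Energy cost of violations

Take $\rho_j=g_j$. The terms $A_j$ conserve every $g_i$, so $R_j=\lambda_1\sigma^+_j\sigma^+_{j+1}+\lambda_2s^+_j$. Its norm is $(\lambda_1^2+\lambda_2^2)^{1/2}$.

To bound $E_0$, set $m_j=0$ on all even links. On each odd link, superpose $(n_j,m_j,n_{j+1})=(0,1,0)$ and $(1,0,1)$. This trial state obeys Gauss's law, and its optimal energy gives

$$
E_0\le\tfrac L2\big(\mu-\sqrt{\mu^2+J^2}\big)\le0.\tag{B2}
$$

The range of $P_-$ is the single configuration $n=m=0$, with energy $VL\ge E_0+VL$.

On the range of $P_+$, let $q_j$ project onto $g_j=2$, so that $Vg_j^2=V+3Vq_j$. The operator $R'_j=P_+R_jP_+$ satisfies $R'_j=q_jR'_j$. By the Cauchy–Schwarz inequality,

$$
R'_j+R_j'^\dagger\le3Vq_j+\Lambda^2/(3V).
$$

The penalty and the errors together are thus at least $V-\Lambda^2/(3V)$ per site.

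The remaining terms are $\sum_j\big[\mu n_j-\frac J2(A_{j-1}+A_j)\big]$. For $g_j=2$, the $j$th summand equals $\mu$. For $g_j=1$, it couples the state $(m_{j-1},n_j,m_j)=(1,0,1)$ to at most two states of energy $\mu$, each with amplitude $J/2$. In either case it is at least $\frac12\big(\mu-\sqrt{\mu^2+2J^2}\big)$. Finally,

$$
\sqrt{\mu^2+2J^2}-\sqrt{\mu^2+J^2}\le(\sqrt2-1)J .
$$

Together with Eq. (B2), these bounds verify the hypothesis of Lemma 1 with the $\Delta$ of Eq. (4). This proves Theorem 1(a).

### Energy cost of matter

Take $\rho_j=n_j$. Now $\|R_j\|\le J+\lambda_1$ and $P_-=0$. Compare the compressions of $H$ to completely filled and completely empty matter. Since $(m+m')^2\ge(m+m'-1)^2-1$, the former exceeds the latter by at least $(\mu-V)L$. The latter is at least $E_0$.

Lemma 1 gives $\operatorname{Prob}(\Pi_\ell=-1)\le p(y)$, and Eq. (2) then yields Theorem 1(b). ∎

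## Appendix C: Heavy fermions and proof of Theorem 2(a)

The compression of $H$ to empty matter is the Ising chain

$$
H_I=\sum_j\Big[\frac V2(1+\tau^z_j\tau^z_{j+1})-\lambda\tau^x_j\Big].
$$

At fixed $L$ and $t>0$, the operator $e^{-tH}$ converges to $e^{-tH_I}$ on this subspace as $\mu\to\infty$, and to zero on its complement. This remains true if the other couplings vary and converge.

By compactness, it suffices to show that $\mathcal S,M\to m_*^2$ along any sequence with $\mu\to\infty$ and $\lambda$ tending to a value below $V/2$. Here $m_*=(1-4\lambda^2/V^2)^{1/8}$ at the limiting value. By Theorem 1(b), we need only treat $M$. We set $V=1$.

Divide space-time into blocks of width and duration $w$, a power of two, with spatial boundaries on links. Let $b$ be the average of $(-1)^j\tau^z_j$ over a block at its middle time, giving the two boundary links half weight. Fix $0<\kappa<m_*$, and label a block $\pm$ if $|b\mp m_*|<\kappa$. A *domino* is a pair of adjacent blocks. It is *bad* unless both blocks are labeled and their labels agree.

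### The Ising chain on a finite torus

We use the following consequences of the exact solution for $\lambda<V/2$ [20]. Let $e_I$ be the ground-state energy density.

- The two lowest states have energies $Le_I+O(e^{-cL})$, and all others lie above a gap $\gamma>0$.
- If $P$ projects onto these two states, then $e^{-t(H_I-Le_I)}-P\to0$ in trace norm as $t\propto L\to\infty$.
- The infinite-volume staggered correlation tends to $m_*^2$ at large distances.

The two states have opposite parity under $\prod_j\tau^x_j$ and are translation invariant after a sublattice flip. Hence $P(-1)^j\tau^z_jP=m_L\Sigma$, where $m_L\ge0$ and $\Sigma$ is a $j$-independent Pauli matrix on the range of $P$.

For either state $\phi$, and an average $b$ over $r$ links,

$$
\gamma\|(1-P)b\phi\|^2\le\tfrac12\langle\phi|[b,[H_I,b]]|\phi\rangle+O(e^{-cL})=O(1/r).
$$

It follows that $\|(b-m_L\Sigma)P\|^2=O(1/r)$. Taking $L\to\infty$ and then $r\to\infty$ shows that $m_L\to m_*$.

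As $w\to\infty$, the projectors onto the labels $\pm$ therefore act on the range of $P$ as $(1\pm\Sigma)/2+o(1)$. On a torus of $2\times2$ dominoes, which has area $8w^2$, a given domino is thus bad with probability $o(1)$. On the same torus, $Z_Ie^{8w^2e_I}\to2$.

### Transfer to the full model

The dominoes fall into four classes, each of which tiles space-time. Badness is invariant under the reflections of a domino. Take $L$ and $\beta$ to be multiples of $4w$, and let $W(L,\beta)$ be the weight of the histories in which all $\nu$ dominoes of a given class are bad.

Apply Hölder's inequality in space, as in Eq. (A2) but to columns of dominoes, and then in time. The probability that $k$ given dominoes of this class are bad is at most $(W/Z)^{k/\nu}$.

The inequality $\|\cdot\|_q\le\|\cdot\|_2$ for $q\ge2$, used once in each direction, gives $W^{1/\nu}\le W_{2\times2}^{1/4}$. Here $W_{2\times2}$ is the same weight on the torus of $2\times2$ dominoes. Since $Z\ge e^{-\beta E_0}$, the probability is at most $\zeta^k$, with

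$$
\zeta=\max_{\rm classes}\big(W_{2\times2}\,e^{8w^2E_0/L}\big)^{1/4}.
$$

By the variational principle, $\limsup_LE_0/L\le e_I$. At fixed $w$, the weight $W_{2\times2}$ converges to its Ising value as $\mu\to\infty$. By the preceding subsection, we can make $\zeta$ arbitrarily small for all large $L$ by choosing first $w$ and then $\mu$ large.

Suppose that two blocks at equal times do not share a label. Consider the cluster reached from the first block through dominoes that are not bad. Its boundary crosses the segment between the two blocks an odd number of times. Some dual circuit of bad dominoes therefore surrounds one of the blocks, or is noncontractible and crosses the segment.

A circuit of length $k$ contains at least $k/4$ dominoes of one class. The noncontractible circuits drop out as $\beta,L\to\infty$. The others contribute at most $2\sum_{k\ge4}k3^k\zeta^{k/4}=O(\zeta)$.

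Thus $\langle bb'\rangle=m_*^2+O(\kappa)+O(\zeta)$, uniformly in the separation of the blocks. Averaging over blocks gives the same estimate for $M$. As $\kappa$ and $\zeta$ are arbitrary, $M\to m_*^2$. ∎

## Appendix D: Spectral gap

We use the purity bootstrap introduced in the proof of the Haldane gap [21] and developed in Refs. [22]. The method is not ours; we include a short proof with the constants we need. Define

$$
\alpha_s(L,\beta)=\ln\frac{Z(L,\beta)^2}{Z(2L,\beta)},\qquad \alpha_t(L,\beta)=\ln\frac{Z(L,\beta)^2}{Z(L,2\beta)} .
$$

**Lemma 2.** *If $\alpha_s(L,\beta)$ and $\alpha_t(2L,\beta)$ are both below $1/54$ for some $L\ge4$ and $\beta>0$, then on every ring of $2^kL$ sites, $k\ge1$, the ground state is unique and the gap is at least $\beta^{-1}\ln2$.*

*Proof.* The quantity $\alpha_t$ is the second Rényi entropy of the Gibbs weights. By Eq. (A1), $\alpha_s$ is the limit of the second Rényi entropy of the normalized $L$th powers of the eigenvalues of $T$. Both are nonnegative. Doubling $\beta$ squares the first set of weights, and doubling $L$ squares the second.

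A distribution with entropy $\alpha$ has largest weight at least $e^{-\alpha}$. After squaring and normalizing, the largest weight is at least $[1+(e^\alpha-1)^2]^{-1}$. The new entropy is then at most $2(e^\alpha-1)^2$, which is at most $3\alpha^2$ for $\alpha\le1/4$.

The definitions also give

$$
2\alpha_s(L,\beta)+\alpha_t(2L,\beta)=2\alpha_t(L,\beta)+\alpha_s(L,2\beta).\tag{D1}
$$

Let $\epsilon\le1/54$ bound the two entropies in the hypothesis. Equation (D1) gives $\alpha_s(L,2\beta)\le3\epsilon$, so $\alpha_s(2L,2\beta)\le27\epsilon^2$. Equation (D1) at length $2L$ gives $\alpha_t(4L,\beta)\le2\epsilon+27\epsilon^2\le3\epsilon$, so $\alpha_t(4L,2\beta)\le27\epsilon^2$.

The hypothesis therefore holds at $(2L,2\beta)$ with $27\epsilon^2$ in place of $\epsilon$. Iterating, we find $\alpha_t(2^{k+1}L,2^k\beta)\le2^{-2^k}/27$. The ratio of the two largest Gibbs weights is at most $e^{\alpha_t}-1\le2^{-2^k}$, which is the claim. ∎

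### Solvable limits

The hypothesis of Lemma 2 is an open condition on three finite-size partition functions. It is unaffected by adding a constant energy density. It holds for some $(L,\beta)$ whenever $\ln Z(L,\beta)+\beta Le\to0$ for some $e$, as $L,\beta\to\infty$ at any fixed ratio. This is the case for the following chains.

1. The paramagnetic Ising chain $H_I$ with $0\le V<2\lambda$, by its exact solution [20].
2. The chain with $J=V=0$, $\lambda_2>0$, and $0<|\mu|\le\infty$. The links are free spins. The matter is frozen if $|\mu|=\infty$. Otherwise it is a free-fermion chain with gapped bands $\pm(\mu^2/4+4\lambda_1^2\cos^2k)^{1/2}$. The vacua of both Jordan–Wigner boundary conditions then contain $L/2$ fermions, so exactly one of them has the allowed parity.
3. The classical chain $V\sum_j(m_{j-1}+m_j)^2$, obtained at $\mu=-\infty$ and $\lambda=0$. Here $1\le Z\le(1+e^{-2\beta V})^L$.

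### Gapped paths

Let $H(u)$, $0\le u\le1$, be obtained from $H$ by multiplying $J$, $V$, and $\lambda_1$ by $u$. For sufficiently large $\mu_0$, every $H(u)$ with $(\lambda,\mu)$ in the region of Theorem 2(b) satisfies the hypothesis of Lemma 2.

Indeed, otherwise there would be a sequence of counterexamples with $\mu\to\infty$, along which we may assume that $u$ converges. If $\lambda$ has a bounded subsequence, the partition functions converge along a further subsequence to those of chain 1. If $\lambda\to\infty$, we divide $H$ by $\lambda$, and a subsequence converges to chain 2 with mass in $[\eta,\infty]$. Both cases contradict openness.

For each fixed $(\lambda,\mu)$, compactness of $[0,1]$ makes the gap uniform in $u$ for all large $L$.

The same argument with chain 2 at negative mass gives a uniformly gapped path in the region of Theorem 3(b). With chain 3, it gives the gap in Theorem 2(c).

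A unique gapped ground state has exponentially decaying connected correlations [23]. By translation invariance, $\langle\tau^z_0\tau^z_\ell\rangle$ then tends to a constant, and $M=0$. This proves Theorem 2(c), and all of Theorem 2(b) except $\mathcal S=0$.

## Appendix E: Selection rule and proof of Theorem 3

We use quasi-adiabatic continuation [9,24]. Along a smooth, uniformly gapped path of finite-range Hamiltonians, the ground states are related by a unitary whose generator decays faster than any power, uniformly in $L$. The generator inherits translation invariance and on-site symmetries, so this unitary is a symmetric dressing.

For the paths of Appendix D, the ground state of $H$ is therefore $U_1|\Omega\rangle$, where $U_1$ is a symmetric dressing and $|\Omega\rangle$ is the product ground state of $H(0)$. The links of $|\Omega\rangle$ are polarized along $x$. Its matter is empty for $\mu>0$ and filled for $\mu<0$.

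For $\mu<0$, a uniform rotation of the links turns $|\Omega\rangle$ into the state with $n_j=1$ and $s^z_j=-\frac12$. This state obeys Gauss's law, which proves Theorem 3(b).

For $\mu>0$ we need the following.

**Lemma 3.** *Let $|\Omega\rangle$ be a translation-invariant product state with empty matter, and let $U$ be a symmetric dressing. In the state $U|\Omega\rangle$, for $L\ge4\ell$,*

$$
|O(\ell)+O(\ell+1)|\le\epsilon(\ell),
$$

*where $\epsilon(\ell)\to0$ as $\ell\to\infty$ and $\epsilon$ depends only on the $C_q$.*

*Proof.* Let $U'=\Pi_\ell U\Pi_\ell$, which is generated by $K'=\Pi_\ell K\Pi_\ell$. Then

$$
U^\dagger\tau^z_0\tau^z_\ell\Pi_\ell U=(U^\dagger\tau^z_0U)(U^\dagger\tau^z_\ell U)(U^\dagger U')\,\Pi_\ell .\tag{E1}
$$

The unitary $U^\dagger U'$ is generated by $U(u)^\dagger[K'(u)-K(u)]U(u)$. Since each $k_X$ is parity even, only intervals $X$ that straddle an end of $[1,\ell]$ contribute to $K'-K$.

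Set $r=\lfloor\ell/4\rfloor$ and discard the intervals longer than $r/2$. By the Lieb–Robinson bound [24], each remaining evolved term can be replaced by an operator supported within distance $r$ of its endpoint. The same holds for the first two factors in Eq. (E1). The total error in norm tends to zero as $r\to\infty$, uniformly in $L$.

Up to this error, Eq. (E1) equals $Y_0Y'_\ell\Pi_\ell$. The operators $Y_0$ and $Y'_\ell$ have disjoint supports around the two ends. At fixed $r$, translation invariance makes $Y_0$ independent of $\ell$ and $Y'_\ell$ a translate of a fixed operator.

Because $\Pi_\ell|\Omega\rangle=|\Omega\rangle$, the expectation value is $\langle\Omega|Y_0|\Omega\rangle\langle\Omega|Y'_\ell|\Omega\rangle$. This number is the same for $\ell$ and $\ell+1$. The sign $(-1)^\ell$ in Eq. (2) makes the two terms cancel. ∎

Applying Lemma 3 to $U_1$ and summing Eq. (3) in pairs gives $\mathcal S=0$. This completes the proof of Theorem 2(b). The same conclusion holds after any further symmetric gapped path, since dressings compose.

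Finally, let $U$ be any symmetric dressing. The dressed violation $\tilde\varepsilon=\langle\tilde G_j^2\rangle$ is the bare violation of the state $U^\dagger U_1|\Omega\rangle$. As $G_j$ has integer spectrum, a union bound gives $O(\ell)\ge1-2\ell\tilde\varepsilon$ in this state.

Apply Lemma 3 to $U^\dagger U_1$ and choose $\ell_0$ with $\epsilon(\ell_0)\le1$. Then $2-2(2\ell_0+1)\tilde\varepsilon\le1$, so

$$
\tilde\varepsilon\ge\frac1{4\ell_0+2}
$$

for all large $L$. This proves Theorem 3(a). ∎

## References

[1] A. Mil *et al.*, Science **367**, 1128 (2020).

[2] B. Yang *et al.*, Nature **587**, 392 (2020).

[3] S. Coleman, Ann. Phys. **101**, 239 (1976).

[4] S. Chandrasekharan and U.-J. Wiese, Nucl. Phys. B **492**, 455 (1997).

[5] M. Van Damme, J. C. Halimeh, and P. Hauke, arXiv:2010.07338.

[6] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

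[7] J. C. Halimeh, H. Lang, J. Mildenberger, Z. Jiang, and P. Hauke, PRX Quantum **2**, 040311 (2021).

[8] M. Van Damme, H. Lang, P. Hauke, and J. C. Halimeh, arXiv:2104.07040.

[9] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[10] S. D. Pace and X.-G. Wen, arXiv:2301.05261.

[11] Y.-J. Liu, W.-T. Xu, F. Pollmann, and M. Knap, arXiv:2502.17572.

[12] C. Stahl, B. Placke, V. Khemani, and Y. Li, arXiv:2601.06010.

[13] A. Lucas, arXiv:2612.20977.

[14] M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989).

[15] F. Pollmann and A. M. Turner, Phys. Rev. B **86**, 125441 (2012).

[16] Y. Fuji, F. Pollmann, and M. Oshikawa, Phys. Rev. Lett. **114**, 177204 (2015).

[17] R. Verresen, U. Borla, A. Vishwanath, S. Moroz, and R. Thorngren, arXiv:2211.01376.

[18] B. P. Parasar, arXiv:2605.13606.

[19] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, *ibid.* **62**, 1 (1978).

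[20] P. Pfeuty, Ann. Phys. **57**, 79 (1970); E. Lieb, T. Schultz, and D. Mattis, *ibid.* **16**, 407 (1961).

[21] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026), github.com/openai/math. This work also uses a self-adjoint transfer operator on bond histories, as in Appendix A.

[22] H. Tasaki, arXiv:2610.34330; T. Grover, arXiv:2611.07400; S. Lu, arXiv:2611.11049.

[23] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, *ibid.* **265**, 119 (2006).

[24] S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).
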